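\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cu}[1]{\mathrm{Cut}_{#1}}
\newcommand{\cu}[1]{\mathrm{cut}_{#1}}
\newcommand{\M}[1]{\mathrm{Met}_{#1}}

\title{The ridge graphs of the cut cone and the cut polytope\\ have unbounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ridge graphs of the cut cone $\Cu{n}$ and of the cut polytope $\cu{n}$ have diameter at least $n^c$ for all large $n$, where $c>0$ is an absolute constant. A 1994 conjecture of A.~Deza and M.~Deza would have bounded the diameter for $\cu{n}$ by $4$. We construct a facet of $\cu{n}$ and determine every facet within distance $n^c$ of it. All of them are simplices, none is hypermetric, and they form a ball in the Cayley graph of a product of affine symmetric groups.
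\end{abstract}

\section{Introduction and Notation}

For $S\subseteq\{1,\dots,n\}$, the {\it cut} $\delta(S)\in\R^{\binom n2}$ has $\delta(S)_{ij}=1$ if $S$ separates $i$ from $j$, and $\delta(S)_{ij}=0$ otherwise. The convex hull of the cuts is the {\it cut polytope} $\cu{n}$, and the cone they generate is the {\it cut cone} $\Cu{n}$, which consists of the $\ell_1$-embeddable semimetrics on $n$ points. The simplest facets of $\cu{n}$ are the {\it triangle facets}
\[
x_{ij}-x_{ik}-x_{jk}\le 0,\qquad x_{ij}+x_{ik}+x_{jk}\le 2 .
\]
Each contains $3\cdot2^{n-3}$ cuts, and the homogeneous ones define the {\it metric cone} $\M{n}$. They are generalized by the {\it hypermetric inequalities} $\sum_{i<j}b_ib_jx_{ij}\le0$, where $b\in\Z^n$ and $\sum_i b_i=1$.

The {\it switchings} $\delta(S)\mapsto\delta(S\triangle U)$ are symmetries of $\cu{n}$ acting transitively on its vertices~\cite{BM}. The facets of $\Cu{n}$ correspond to those of $\cu{n}$ through the origin, so the two polyhedra have the same facets up to switching. These facets are the strongest cutting planes for MAXCUT and the minimal linear obstructions to $\ell_1$-embeddability. The standard reference is the book of {\sc Deza} and {\sc Laurent}~\cite{DL}.

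The {\it ridge graph} of a polyhedron has the facets as vertices, with an edge whenever two facets meet in codimension $2$. Distances between facets are measured in this graph.

By a {\it quadratic} we mean a polynomial function of degree at most $2$ on a Boolean cube. The covariance map~\cite[Section~5.2]{DL} identifies the cuts with the points of $\{0,1\}^{n-1}$, and the affine functions on $\R^{\binom n2}$ with the quadratics on this cube. Hence a set $Z$ of $\binom n2$ points is the vertex set of a simplex facet of $\cu{n}$ if and only if the quadratics vanishing on $Z$ are the multiples of a single one that is positive outside $Z$.

\section{Main Result}

The part of the ridge graph spanned by the triangle facets is well understood. It has diameter $2$, see~\cite{DD1,DDS}, and {\sc Deza}, {\sc Goldengorin} and {\sc Pasechnik}~\cite{DGP} used it to find all isometries of $\Cu{n}$. The rest of the graph was expected to stay close to this core. {\sc A.~Deza} and {\sc M.~Deza}~\cite{DD2} conjectured that every facet of $\cu{n}$ is adjacent to a triangle facet, see also~\cite{DL}. This would give diameter at most $4$ for every $n$.

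The conjecture holds for $n\le7$. {\sc Deza} and {\sc Dutour Sikiri\'c}~\cite{DDS} confirmed it for the $217{,}093{,}472$ facets of $\cu{8}$, and for more than $10{,}000$ sampled simplex facets for each of $n=10,11,12$. An analogous conjecture on the vertices of the metric polytope was refuted by {\sc Deza} and {\sc Indik}~\cite{DI}. We know of no published lower bound tending to infinity for the diameter of the ridge graph of $\cu{n}$.

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that, for all large $n$, each of $\cu{n}$ and $\Cu{n}$ has a facet at distance more than $n^c$ from every triangle facet. In particular, both ridge graphs have diameter at least $n^c$.
\end{theorem}

\noindent
Theorem~\ref{th:main} is deduced in Section~\ref{sec:end} from an exact description of a large ball of the ridge graph.

\begin{theorem}\label{th:ball}
There is a constant $C$ such that, for every large integer $T$ and every $n\ge T^C$, the polytope $\cu{n}$ has a facet $F$ for which the facets at distance at most $T$ from $F$ have the following properties.
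\begin{itemize}
\item[$(i)$] All of them are simplices.
\item[$(ii)$] They induce a graph isomorphic to the ball of radius $T$ in the Cayley graph of a product of affine symmetric groups, taken with respect to its $\binom n2$ Coxeter generators.
\item[$(iii)$] None of them is a switching of a hypermetric facet.
\end{itemize}
\end{theorem}

\noindent
Thus the conjecture cannot be repaired by allowing a bounded number of steps, even if the triangle facets are replaced by all hypermetric facets together with all non-simplex facets. Symmetries map simplices to simplices, so passing to orbits does not help either.

\begin{corollary}\label{cor}
For all large $n$, the quotient of the ridge graph of $\cu{n}$ by the symmetry group of $\cu{n}$ has diameter at least $n^c$.
\end{corollary}

\noindent
This quotient is the graph explored by the adjacency decomposition method of {\sc Christof} and {\sc Reinelt}~\cite{CR}, by which the facets of $\cu{8}$ were enumerated. Our exponent $c$ is small and we have not tried to optimize it. In the other direction, the bound of {\sc Kalai} and {\sc Kleitman}~\cite{KK} shows that the diameter is at most $2^{O(n\log n)}$.

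\section{Proofs}

We select many disjoint subcubes of $\{0,1\}^{n-1}$, and in each of them one simplex of the alcove triangulation, so that these simplices have $\binom n2$ vertices in total. We show that these vertices span a facet, and that they still do after any $T$ moves of a simplex to an adjacent one. Since a simplex facet has only $\binom n2$ neighbours, no other facet can be reached in $T$ steps.

The construction occupies Sections~\ref{sec:alc} and~\ref{sec:con}. It is arranged so that the quadratic part of the inequality on each subcube is fixed by averages over many subcubes. A few moves therefore hardly change it, as we prove in Section~\ref{sec:eq}. Validity of the inequality is proved in Section~\ref{sec:pos}.

Throughout, $T$ is large. Fix two distinct primes between $T^2$ and $4T^2$. Assign the characteristic $3$ to one and $5$ to the other. For either prime $p$, let $m=p-1$, let $Q$ be the least power of its characteristic exceeding $2m^2$, and put
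\[
R=Q^s,\qquad K=\frac{Q-1}2,\qquad G=\frac{R-1}{Q-1}.
\]
Two sets of parameters are needed only in order to reach every $n$. They agree up to factors bounded in terms of $s$, and we use the same letters for both.

We write $x\lesssim y$ if $|x|\le T^{C'}y$ for large $T$, where $C'$ is an absolute constant {\it independent of $s$}. The integer $s$ is a constant, so large that each of the finitely many quantities shown below to be $\lesssim R^{-1/2}$ is at most $T^{-10}$. The symbols $O$ and $o$ refer to $T\to\infty$. All estimates are uniform in $n$.

The norm $\|\cdot\|$ is the Euclidean norm of a vector or of the coefficient vector of a multilinear polynomial, and the operator norm of a matrix. We write $\one$ for an all-ones vector and $|u|=\sum_ru_r$.

\subsection{Alcoves}\label{sec:alc}

For $u\in\R^m$ and $0\le r\le m$ put $y_r=u_1+\dots+u_r$. For a pair $e=\{r<r'\}$ put $a_e=y_{r'}-y_r$. The hyperplanes $a_e=k$, $k\in\Z$, cut $\R^m$ into {\it alcoves}. We use the following standard facts~\cite{Hum,LP}. Each alcove is a simplex whose $p$ vertices are exactly its integer points. The adjacency graph of the alcoves is the Cayley graph of the affine symmetric group $\widetilde A_m$, which has $p$ Coxeter generators. If $y_0,\dots,y_m$ are placed on the circle $\R/\Z$, then crossing a wall $a_e=k$ exchanges the two points indexed by $e$, which are consecutive on the circle.

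The alcoves in $[0,1]^m$ form Stanley's triangulation of the cube, see~\cite{LP}. The functions in~\eqref{eq:f} below are the classical lifting functions for it, going back to Voronoi's principal domain of quadratic forms.

Let $E$ be the set of pairs with $r'-r\ge2$, and let $*=\{0,m\}$, so that $a_*=|u|$. The other pairs of $E$ are called {\it minor}. On $\{0,1\}^m$ we have $\binom{a_e}2=\sum_{r<i<j\le r'}u_iu_j$. Hence every quadratic is uniquely the sum of an affine function and $\sum_{e\in E}\lambda_e\binom{a_e}2$. We call $\lambda\in\R^E$ its vector of {\it weights}, and write $\lambda_\circ$ for the vector of minor weights.

For an alcove $\sigma\subseteq[0,1]^m$, let $k_e(\sigma)$ be the value of $\lfloor a_e\rfloor$ on its interior. The {\it level} of $\sigma$ is $k_*(\sigma)$. With $\binom z2=z(z-1)/2$, the unique quadratic with weights $\lambda$ that vanishes at the vertices of $\sigma$ is
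\begin{equation}\label{eq:f}
f^\lambda_\sigma=\sum_{e\in E}\lambda_e\binom{a_e-k_e(\sigma)}2 .
\end{equation}
If all weights are positive, it is positive at every other point of $\{0,1\}^m$. If $\sigma'$ is adjacent to $\sigma$ along the wall $w=0$, where $w=\pm(a_e-k)$ is nonnegative on $\sigma$, then
\begin{equation}\label{eq:flip}
f^\lambda_{\sigma'}-f^\lambda_\sigma=\lambda_e w .
\end{equation}

An alcove in the cube is {\it deep} if every walk of at most $T$ steps from it crosses only walls of minor pairs. Such walks stay in the cube and preserve the level. An alcove in the cube is deep whenever, for all $r$ modulo $p$, both arcs of the circle between $y_r$ and $y_{r+1}$ contain at least $T$ other points.

For $0\le\nu<m$ let $\tau_\nu$ be the alcove containing $\frac{\nu+1}p\one$. It has level $\nu$. The corresponding points $y_r$ are equally spaced on the circle, so $\tau_\nu$ is deep for $T\le\nu\le m-1-T$. The vertices of $\tau_0$ are $0$ and the unit vectors.

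For $2\le t\le m/2$ let $E_t$ be the set of pairs $\{r,r+t\}$ modulo $p$. These are Hamiltonian cycles, and they partition the minor pairs. We put $E_1=\emptyset$.

\begin{lemma}\label{lem:walls}
For every minor pair $e$ there are deep alcoves $\sigma_e,\sigma'_e$ of level $m/2$ and an affine function $w_e$ with $f^\lambda_{\sigma'_e}-f^\lambda_{\sigma_e}=\lambda_ew_e$ for all $\lambda$, such that for each $t\ge2$:
\begin{itemize}
\item[$(a)$] $\sum_{e\in E_t}w_e=-\kappa_t$, where $\kappa_t$ is a constant and $1\le\kappa_t\le p$;
\item[$(b)$] $\|\mu\|\lesssim\|\sum_{e\in E_t}\mu_ew_e\|$ for all $\mu\in\R^{E_t}$.
\end{itemize}
\end{lemma}

\begin{proof}
At $u^0=\frac{p+1}{2p}\one$, all differences $y_{r+t}-y_r$, with indices modulo $p$, are congruent modulo $1$ to one number $\rho$ with $0<|\rho|<1/2$ and $p\rho\in\Z$. For $e=\{r,r+t\}$ put
\[
w_e=-\operatorname{sign}(\rho)\,(y_{r+t}-y_r-n_r),
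\]
where the integer $n_r$ makes the bracket equal to $\rho$ at $u^0$. This gives $(a)$ with $\kappa_t=p|\rho|$.

For $r\ge1$, the coefficient of $y_r$ in $\sum\mu_ew_e$ is, up to sign, the difference of $\mu$ on the two pairs of $E_t$ containing $r$. As $E_t$ is a cycle, this bounds all differences $\mu_e-\mu_{e'}$. Together with $(a)$ it gives $(b)$.

Starting from $u^0$, move $y_r$ by $\rho/2$ and $y_{r+t}$ by $-\rho/2$. Then move both by the same tiny amount so that they avoid the other points of the circle. The consecutive differences of the new $y$'s define a point $u$ lying on the wall $w_e=0$ and on no other wall. Since $e$ is minor, the numbers $u_1,\dots,u_m$ and $m/2+1-|u|$ stay in $[1/5,4/5]$. So the two alcoves containing $u$ lie in the cube and have level $m/2$. Only two points of the circle have moved, so both alcoves are deep. Now apply~\eqref{eq:flip}.
\end{proof}

\subsection{The construction}\label{sec:con}

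\subsubsection{A tournament}

Call a set $\{\pm d\}\subset\F_R^*$ a {\it difference}. The subgroup of index $K$ in $\F_R^*$ has order $2G$, so it contains $-1$. Its cosets divide the differences into $K$ {\it classes} of $G$ differences each.

\begin{lemma}\label{lem:tour}
There is a tournament on $\F_R$ with the following properties.
\begin{itemize}
\item[$(a)$] Every vertex has one outgoing and one incoming arc of each difference.
\item[$(b)$] The adjacency matrix $M$ of the arcs of any class satisfies $\|M-\frac GR\one\one^\top\|=O(\sqrt R)$.
\item[$(c)$] In the subtournament on any set $A$, only $O(\log R)$ vertices have outdegree at most $|A|/5+2$.
\end{itemize}
\end{lemma}

\begin{proof}
The edges of a given difference form disjoint cycles of length $3$ or $5$. Orient each cycle cyclically, choosing between the two directions independently at random. Then $(a)$ holds.

Let $N=M-M^\top$, where $M$ belongs to one class or to the whole tournament. Each random choice affects at most $10$ entries of $N$. The Cauchy--Schwarz and Hoeffding inequalities therefore give
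\[
\Pr\bigl(|x^\top Ny|>\gamma\|x\|\|y\|\bigr)\le2\exp(-\gamma^2/20).
\]
Take $\gamma=10\sqrt R$ and let $x,y$ run over a $\frac14$-net of the unit sphere with at most $9^R$ points. With probability $1-o(1)$ we get $\|N\|\le20\sqrt R$ for all classes. The eigenvalues of $M+M^\top$ on $\one^\perp$ are sums of nontrivial additive characters over a coset. Each is an average of Gauss sums multiplied by roots of unity, so it has absolute value at most $\sqrt R$, see~\cite[Chapter~5]{LN}. This proves $(b)$.

Next take for $x,y$ the indicator vectors of $X\subseteq A$, where $|A|=k$, and $\gamma=10\sqrt{k\log R}$. There are at most $(2R)^k$ such pairs. So with probability $1-o(1)$ all of them, for all $k$, satisfy $|x^\top Ny|\le10k\sqrt{|X|\log R}$. If $k\ge50$ and $X$ is the set in $(c)$, then $x^\top Ny\le-|X|k/2$. Hence $|X|\le400\log R$.
\end{proof}

\subsubsection{Blocks, lines and fibres}

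Fix distinct $z_1,\dots,z_{m/2}\in\F_R$. A {\it line of type $t$} in $\F_R^3$ is an affine line with direction $(1,z_t,z_t^2)$. No other lines will be considered. Let $I$ be a disjoint union of copies of $\F_R^3$, each using one of the two sets of parameters. Two points of $I$ are {\it collinear} if they lie on a line. Any three directions are linearly independent, and so:
\begin{itemize}
\item[(G1)] Three pairwise collinear points lie on a line. In particular, a point outside a line $\ell$ is collinear with at most one point of $\ell$.
\item[(G2)] At most $m^2$ points are collinear with both of two non-collinear points.
\end{itemize}
Put a copy of the tournament of Lemma~\ref{lem:tour} on each line, and orient the non-collinear pairs arbitrarily. We write $i\to j$ for the arcs of the resulting tournament on $I$.

To each $i\in I$ attach a {\it block} of $p$ variables $(\alpha_i,u_i)\in\{0,1\}\times\{0,1\}^m$. The two values of $pR^3$ are coprime. Hence, for a suitable constant $C$ and every $n\ge T^C$, we can choose $I$ so that there are exactly $n-1$ variables.

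A block is {\it off} if it equals $(0,0)$ and {\it full} if it equals $(1,\one)$. The {\it fibres} are the following pairwise disjoint subcubes. In each of them $u_i$ is free, and all blocks not mentioned are off.
\begin{itemize}
\item For each $i$, the {\it single fibre} has $\alpha_i=1$.
\item For each arc $i\to j$ and each vertex $v$ of $\tau_0$ in block $j$, the {\it pair fibre} has $\alpha_i=\alpha_j=1$ and $u_j=v$.
\item For each line $\ell$ and each $i\in\ell$, the {\it line fibre} has $\alpha_i=0$ and all other blocks of $\ell$ full.
\end{itemize}
A {\it configuration} is a choice of one alcove in each fibre. If $p_i$ is the size of block $i$, then the set $Z$ of vertices of these alcoves has size
\[
\sum_{\{i,j\}}p_ip_j+\sum_ip_i\Bigl(1+\frac{p_i-1}2\Bigr)=\binom n2 .
\]

We now define the {\it initial configuration}. Single fibres get $\tau_{T+1}$ and line fibres get $\tau_{\lfloor3m/4\rfloor}$. All pair fibres of an arc $i\to j$ get the same alcove $\sigma_{ij}$. If $i,j$ are not collinear, then $\sigma_{ij}=\tau_T$.

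For collinear pairs, assign to each minor pair $e$ a class of its own, and fix two differences $d^+,d^-$ in an unassigned class. This is possible because $K\ge m^2$. For an arc $i\to j$ on a line of type $t$ put
\[
\sigma_{ij}=\begin{cases}
\sigma'_e&\text{if the arc is in the class of $e$ and $e\in E_t$,}\\
\sigma_e&\text{if the arc is in the class of $e$ and $e\notin E_t$,}\\
\tau_{m/2\pm1}&\text{if the arc has difference $d^\pm$ and $t\ge2$,}\\
\tau_{m/2}&\text{otherwise.}
\end{cases}
\]
All these alcoves are deep. It is convenient to also put $\sigma_{ji}=\tau_0$ when $i\to j$.

A {\it move} replaces the alcove of one fibre by an adjacent alcove. In the next two subsections we fix a configuration obtained from the initial one by at most $T$ moves, and $Z$ denotes its set of vertices.

\subsection{The quadratics vanishing on $Z$}\label{sec:eq}

Let $q$ be a quadratic vanishing on $Z$, and let $\theta=q(0)$. Let $\lambda^i$ be the weights of $q$ as a function of $u_i$; they do not depend on the other variables. Put $\Lambda=\max_i\|\lambda^i_\circ\|$.

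Denote by $S_i$ and $H_{i\ell}$ the restrictions of $q$ to the single and line fibres. Let $P_{ij}(u_i,u_j)$ be the value of $q$ when $\alpha_i=\alpha_j=1$ and all other blocks are off. If $i\to j$, then $P_{ij}(u,u')-f^{\lambda^j}_{\tau_0}(u')$ is affine in $u'$, so it is the affine interpolation of the restrictions of $q$ to the pair fibres. Hence~\eqref{eq:f} and~\eqref{eq:flip} give
\begin{equation}\label{eq:err}
\begin{gathered}
S_i=f^{\lambda^i}_{\tau_{T+1}}+\zeta_i,\qquad
H_{i\ell}=f^{\lambda^i}_{\tau_{\lfloor3m/4\rfloor}}+\zeta_{i\ell},\\
P_{ij}(u,u')=f^{\lambda^i}_{\sigma_{ij}}(u)+f^{\lambda^j}_{\sigma_{ji}}(u')+\zeta_{ij}(u,u').
\end{gathered}
\end{equation}
The polynomials $\zeta$ record the moves. The sum of all their norms is $\lesssim\Lambda$.

Put
\[
D_{ij}(u)=P_{ij}(u,\one)-S_i(u)-S_j(\one),\qquad J_{ij}=J_{ji}=\theta+D_{ij}(\one).
\]
The function $D_{ij}$ is affine. Changing block $j$ from off to full adds to $q$, viewed as a function of $u_i$, the function $D_{ij}$ plus a constant.

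The {\it standard point} of a set $A\subseteq I$ has the blocks of $A$ full and all others off. The value of $q$ there is
\begin{equation}\label{eq:W}
W(A)=\theta+\sum_{i\in A}\bigl(S_i(\one)-\theta\bigr)+\sum_{\{i,j\}\subseteq A}J_{ij}.
\end{equation}
For a line $\ell$ we have $W(\ell\setminus i)=H_{i\ell}(0)$. Summing this over $i\in\ell$, and also comparing it with $W(\ell)$, we obtain
\begin{align}
W(\ell)&=\theta+\frac1{R-2}\sum_{j\in\ell}\bigl(H_{j\ell}(0)-S_j(\one)\bigr),\label{eq:line}\\
\sum_{j\in\ell\setminus i}J_{ij}&=W(\ell)-H_{i\ell}(0)-S_i(\one)+\theta .\label{eq:row}
\end{align}

\begin{lemma}\label{lem:stable}
The quadratics vanishing on $Z$ are the multiples of one quadratic $q$ with $\theta=3/4$. For this $q$:
\begin{itemize}
\item[$(a)$] all weights are positive, $\lambda^i_*=(2+O(1/T))/m^2$, and $\Lambda\lesssim1/R$;
\item[$(b)$] up to errors $O(1/T)$, we have $S_i(\one)=1$, $H_{i\ell}(0)=\frac9{16}$ and $W(\ell)=\frac5{16}$, while $J_{ij}$ is $0$ for collinear pairs and $\frac34$ for other pairs;
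\item[$(c)$] if $A$ is a set of $k$ points of a line, then $\sum_{\{i,j\}\subseteq A}J_{ij}=-\frac{k^2}{4R}+O(k/T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell_t$ be the line of type $t$ through $i$. For $\lambda\in\R^E$ define
\[
\psi_{ij}(\lambda)=f^\lambda_{\sigma_{ij}}(\one)-f^\lambda_{\tau_{T+1}}(\one),\qquad
\Psi_t=\frac1R\sum_{j\in\ell_t\setminus i}\psi_{ij}=\frac1R\sum_{j\in\ell_t\setminus i}\psi_{ji},
\]
\[
\Pi^\lambda_t=\sum_{j\in\ell_t\setminus i}f^\lambda_{\sigma_{ij}}-\sum_{j\in\ell_1\setminus i}f^\lambda_{\sigma_{ij}}\qquad(t\ge2).
\]
By Lemma~\ref{lem:tour}$(a)$ the two expressions for $\Psi_t$ agree, and neither $\Psi_t$ nor $\Pi_t^\lambda$ depends on the point $i\in\F_R^3$. We have
\begin{gather}
J_{ij}=\theta+\psi_{ij}(\lambda^i)+\psi_{ji}(\lambda^j)+\zeta_{ij}(\one,\one)-\zeta_i(\one)-\zeta_j(\one),\label{eq:J}\\
\Pi^\lambda_t(\one)=R\bigl(\Psi_t(\lambda)-\Psi_1(\lambda)\bigr).\label{eq:PiPsi}
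\end{gather}
On $\ell_1$, half of the $\sigma_{ij}$ have level $m/2$ and half have level $0$. So the coefficient of $\lambda_*$ in $\Psi_1$ is $-(\frac3{16}+O(1/T))m^2$.

\smallskip\noindent
{\it Step 1: a reference solution.} By the choice of the $\sigma_{ij}$,
\[
\Pi^\lambda_t=G\sum_{e\in E_t}\lambda_ew_e+\Bigl(f^\lambda_{\tau_{m/2+1}}+f^\lambda_{\tau_{m/2-1}}-2f^\lambda_{\tau_{m/2}}\Bigr).
\]
The bracket equals $\lambda_*$ plus an affine function of norm $\lesssim\|\lambda_\circ\|$. Since $R\lesssim G$, Lemma~\ref{lem:walls}$(b)$ gives
\begin{equation}\label{eq:inv}
\|\lambda_\circ\|\lesssim\frac1R\Bigl(|\lambda_*|+\sum_{t\ge2}\|\Pi^\lambda_t\|\Bigr).
\end{equation}
The conditions $\Pi^\lambda_t=0$ are $(m/2-1)p$ linear equations, one for each minor weight. By~\eqref{eq:inv} they have a unique solution $\bar\lambda$ with any given $\bar\lambda_*>0$. Apply~\eqref{eq:inv} to the difference between $\bar\lambda$ and the vector with the same $*$-weight and minor weights $\bar\lambda_*/(G\kappa_t)$. By Lemma~\ref{lem:walls}$(a)$ we get
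\begin{equation}\label{eq:bar}
\bar\lambda_e=(1+o(1))\frac{\bar\lambda_*}{G\kappa_t}\qquad(e\in E_t).
\end{equation}

Use~\eqref{eq:err}, \eqref{eq:line} and~\eqref{eq:J} to regard~\eqref{eq:row} as a linear equation in $\theta$, the weights and the $\zeta$'s. Substitute $\bar\lambda$ for all weights and $0$ for all $\zeta$'s. By~\eqref{eq:PiPsi} the result is the same equation for all $i$ and $t$, of the form
\[
(R-3)\theta+2R\Psi_1(\bar\lambda)=O(m^2\bar\lambda_*).
\]
Its solution is $\theta=(\frac38+O(1/T))m^2\bar\lambda_*$. For each set of parameters we scale $\bar\lambda$ so that this solution is $3/4$. Then $\bar\lambda_*=(2+O(1/T))/m^2$.

\smallskip\noindent
{\it Step 2: every solution is close to a multiple of it.} Put
\[
\eps^i=\lambda^i-\tfrac43\theta\bar\lambda,\qquad
\Delta=\Bigl(\sum_i\|\eps^i\|^2\Bigr)^{1/2},\qquad
\Gamma=\frac{\Lambda+\Delta}{\sqrt R}.
\]
Call a family indexed by $i\in I$ {\it small} if its $\ell_2$-norm is $\lesssim\Gamma$.

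Up to a constant, $H_{i\ell_t}-H_{i\ell_1}$ equals $\sum_{j\in\ell_t\setminus i}D_{ij}-\sum_{j\in\ell_1\setminus i}D_{ij}$. The terms $S_i$ cancel here. By~\eqref{eq:err}, the norms of the linear parts of $\Pi_t^{\lambda^i}=\Pi_t^{\eps^i}$ therefore have sum $\lesssim\Lambda$.

To control the constant parts, fix $t$. Subtract from~\eqref{eq:row} the equation of Step~1 multiplied by $\frac43\theta$, and divide by $R$. We find that the family
\begin{equation}\label{eq:small}
\Psi_t(\eps^i)-\zeta_i(\one)+\frac1R\sum_{j\in\ell_t\setminus i}\bigl(\psi_{ji}(\eps^j)-\zeta_j(\one)\bigr)
\end{equation}
is small, because all omitted terms have $\ell_2$-norm $\lesssim(\Lambda+\Delta)/R$.

For a fixed pair $e$, consider the matrix, indexed by the points of a line, of the coefficients of $\lambda_e$ in $\psi_{ji}$, with zero diagonal. It is a linear combination, with coefficients $\lesssim1$, of the $K$ matrices of Lemma~\ref{lem:tour}$(b)$, their transposes, and two permutation matrices. Replacing all its entries by their mean thus changes it by $\lesssim\sqrt R$ in norm. That mean is the coefficient of $\lambda_e$ in $\Psi_t$.

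Hence, up to a small family, \eqref{eq:small} equals $x_i+\frac1R\sum_{j\in\ell_t}x_j$, where
\begin{equation}\label{eq:x}
x_i=\Psi_t(\eps^i)-\zeta_i(\one).
\end{equation}
Averaging over the lines of type $t$ is an orthogonal projection, so $(x_i)$ itself is small.

Subtract~\eqref{eq:x} for type $1$ from~\eqref{eq:x} for type $t$. By~\eqref{eq:PiPsi} and the bound on the linear parts, $(\Pi^{\eps^i}_t/R)$ is small. By~\eqref{eq:inv}, so is $(\eps^i_\circ)$. Now~\eqref{eq:x} for type $1$ bounds $\eps^i_*$ and gives $\Delta\lesssim\Lambda+\Gamma$. By the choice of $s$ we conclude that
\[
\Delta\lesssim\Lambda,\qquad \|\eps^i_\circ\|\lesssim\Lambda/\sqrt R,\qquad\text{and hence}\qquad\Lambda\lesssim|\theta|/R .
\]

If $\theta=0$, all weights vanish, and so do all $S_i$, $P_{ij}$ and $H_{i\ell}$. The vanishing of $\theta$, $S_i$ and $P_{ij}$ shows that $q$ has no monomial involving two blocks. The vanishing of $S_i$ and $H_{i\ell}$ then shows that $q=0$. Since $|Z|$ is one less than the dimension of the space of quadratics, the first assertion of the lemma follows.

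Let $\theta=3/4$. Then $\Delta\lesssim1/R$ and $\|\eps^i_\circ\|\lesssim R^{-3/2}$, which with~\eqref{eq:bar} gives $(a)$. For an alcove $\sigma$ of level $\nu$ it follows that
\[
f^{\lambda^i}_\sigma(u)=\bigl((|u|-\nu)/m\bigr)^2+O(1/T).
\]
Together with~\eqref{eq:err} and~\eqref{eq:line}, this gives $(b)$.

\smallskip\noindent
{\it Step 3: proof of $(c)$.} Let $J$ be the matrix $(J_{ij})$ on a line, with zero diagonal. Replacing the weights by $\bar\lambda$ and the $\zeta$'s by $0$ in~\eqref{eq:J} changes $J$ by a matrix of Frobenius norm $\lesssim\sqrt R(\Delta+\Lambda)\lesssim R^{-1/2}$. Replacing $\tau_{m/2\pm1}$ by $\tau_{m/2}$ changes at most four entries in each row and column, each by $O(1/m)$.

After these replacements every arc has level $m/2$. The off-diagonal entries then equal a common number $O(1/T)$, plus a term $\lesssim1/R$ that depends only on the class. By Lemma~\ref{lem:tour}$(b)$ we get $\|J-\gamma\one\one^\top\|=O(1/T)$ for some $\gamma$. By~\eqref{eq:row} and $(b)$, each row sum of $J$ is $\frac5{16}-\frac9{16}-1+\frac34=-\frac12$, up to $O(1/T)$. So we may take $\gamma=-1/(2R)$, and $(c)$ follows.
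\end{proof}

\subsection{Positivity outside $Z$}\label{sec:pos}

\begin{lemma}\label{lem:pos}
The quadratic $q$ of Lemma~\ref{lem:stable} is positive on $\{0,1\}^{n-1}\setminus Z$.
\end{lemma}

The proof occupies this subsection. Fix a point $x$ of the cube, and put $A=\{i:\alpha_i=1\}$ and $k=|A|$.

\subsubsection{A lower bound in terms of $A$}

Let $g_i$ be the change of $q$ when, at the standard point of $A$, block $i$ alone is given its value in $x$. Monomials involving both $u_i$ and $u_j$ come only from $\zeta_{ij}$. Therefore
\begin{equation}\label{eq:split}
q(x)-W(A)-\sum_ig_i\ \lesssim\ 1/R .
\end{equation}

For $X\subseteq I$ let $d_i(X)$ be the number of $j\in X$ that are collinear with $i$ and satisfy $i\to j$. If $\sigma_{ij}$ has level $\nu$, then every linear coefficient of $D_{ij}$ is $\lambda^i_*(T+1-\nu+o(1))$, by~\eqref{eq:err} and Lemma~\ref{lem:stable}$(a)$. This is $-(1+O(1/T))/m$ for the points $j$ counted by $d_i$. For all other $j$ it is positive and $O(1/(Tm))$.

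Suppose that $u_i$ differs from its standard value in $zm$ coordinates. If $i\in A$, then
\[
S_i(u_i)-S_i(\one)=z^2-2z+O(z/T),
\]
and $g_i$ is obtained from this by making the other blocks of $A$ full. If $i\notin A$ and $\ell$ is any line through $i$, then
\[
H_{i\ell}(u_i)-H_{i\ell}(0)=z^2-\tfrac32z+O(z/T),
\]
and $g_i$ is obtained by turning off the other blocks of $\ell\setminus A$ and making those of $A\setminus\ell$ full. So there is $\eta=O(1/T)$ such that $g_i\ge z^2-\xi_iz$, where
\begin{equation}\label{eq:xi}
\xi_i=\begin{cases}
2-d_i(A)+\eta k&\text{if }i\in A,\\[2pt]
\frac32-d_i(\ell\setminus A)+\eta|\ell\setminus A|+2d_i(A\setminus\ell)&\text{if }i\notin A .
\end{cases}
\end{equation}
In the second case we are free to choose the line $\ell\ni i$. Since $d_i(\ell)=(R-1)/2$, for every choice
\begin{equation}\label{eq:frozen}
\xi_i\le-R/20\qquad\text{if $i\notin A$ and $d_i(A)\le R/5$.}
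\end{equation}

Let $\phi(\xi)=\max_{0\le z\le1}(\xi z-z^2)$. This function is nondecreasing and $1$-Lipschitz. It vanishes for $\xi\le0$ and equals $\xi^2/4$ on $[0,2]$. By~\eqref{eq:split},
\[
q(x)\ge L(A)-o(1),\qquad\text{where}\quad L(A)=W(A)-\sum_i\phi(\xi_i).
\]

A tournament has at most one sink. It has at most three vertices of outdegree at most $1$, and at most two if one of them is a sink. So for $\xi\in\{2,\frac32\}$ every tournament satisfies
\begin{equation}\label{eq:score}
\sum_i\phi\bigl(\xi-\operatorname{outdeg}(i)\bigr)\le\phi(\xi)+\phi(\xi-1).
\end{equation}
The right side is $\frac54$ for $\xi=2$ and $\frac58$ for $\xi=\frac32$. If $B$ is a subset of a line, then by Lemma~\ref{lem:tour}$(c)$ adding $\eta|B|$ to each argument affects only $O(\log R)$ terms. As $\eta\log R=o(1)$, we get
\begin{equation}\label{eq:score2}
\sum_{i\in B}\phi\bigl(\xi-d_i(B)+\eta|B|\bigr)\le\phi(\xi)+\phi(\xi-1)+o(|B|).
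\end{equation}

\subsubsection{Subsets of a line}

Let $A\subseteq\ell$, and put $B=\ell\setminus A$ and $h=|B|$. For $i\in B$ we use the line $\ell$ in~\eqref{eq:xi}. Points outside $\ell$ contribute nothing to $L(A)$, by (G1) and~\eqref{eq:frozen}. Besides~\eqref{eq:W} we have its expansion about $\ell$,
\[
W(A)=W(\ell)+\sum_{i\in B}\bigl(H_{i\ell}(0)-W(\ell)\bigr)+\sum_{\{i,j\}\subseteq B}J_{ij}.
\]
By Lemma~\ref{lem:stable}, these two formulas give
\[
W(A)=\frac34+\frac k4-\frac{k^2}{4R}+O\Bigl(\frac kT\Bigr)
=\frac5{16}+\frac h4-\frac{h^2}{4R}+O\Bigl(\frac{h+1}T\Bigr).
\]
If $k\le R/5$, the points of $B$ contribute nothing, by~\eqref{eq:frozen}. If $h\le R/5$, the points of $A$ contribute nothing, as they have $\xi_i\le-R/20$. Thus~\eqref{eq:score2} yields
\begin{equation}\label{eq:L}
L(A)\ge\begin{cases}
k/5-1/2-o(k)&\text{if }k\le R/5,\\
h/5-5/16-o(h+1)&\text{if }h\le R/5,\\
R/25-o(R)&\text{otherwise.}
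\end{cases}
\end{equation}
Moreover $L(\emptyset)=\frac34$ and $L(\ell)=\frac5{16}+o(1)$. Hence $q(x)>0$ unless $k\in\{1,2\}$ or $h=1$. In all cases $L(A)\ge-1$.

\subsubsection{Other sets with at least three points}

Suppose that $k\ge3$ and that $A$ is not contained in a line. Let $b$ be the number of non-collinear pairs in $A$.

First let $k\le100$. Then $W(A)=\frac34+\frac k4+\frac34b+o(1)$, and only points of $A$ contribute to $\sum\phi(\xi_i)$. Add the $b$ non-collinear arcs to the collinear ones. Each lowers $\sum_{i\in A}\phi(2-\operatorname{outdeg}(i))$ by at most $\frac34$, and the result is a tournament. So~\eqref{eq:score} gives $\sum\phi(\xi_i)\le\frac54+\frac34b+o(1)$. Therefore $L(A)\ge\frac k4-\frac12-o(1)$, and $q(x)>0$.

Now let $k>100$. Choose a line $\ell$ containing as many points of $A$ as possible, and put $\omega=|A\setminus\ell|\ge1$. Each pair in $A$ extends in at least $\min(\omega,k-2)\ge\omega/2$ ways to a triple in $A$ that is not on a line. By (G1) each such triple contains a non-collinear pair. Hence $b(k-2)\ge\frac13\binom k2\frac\omega2$, so $b\ge\omega k/12$. By~\eqref{eq:W} and Lemma~\ref{lem:stable}$(b)$,
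\[
W(A)\ge W(A\cap\ell)+\omega k/16-o(\omega k).
\]
We compare $\sum\phi(\xi_i)$ for $A$ with the same sum for $A\cap\ell$. There are four kinds of points.

The term of a point of $A\cap\ell$ grows by at most $\eta\omega$. A point of $A\setminus\ell$ contributes at most $1+\eta k$. For the points of $\ell\setminus A$ we keep using the line $\ell$, and by (G1) their terms grow by at most $2\omega$ in total.

It remains to treat the points $i\notin A\cup\ell$. By~\eqref{eq:frozen} only those with $d_i(A)>R/5$ matter. If one exists, then $\omega\ge R/5-1$, and so $k=O(\omega)$. For such a point use a line $\ell'\ni i$ maximizing $d_i(A\cap\ell')$. This maximum is at least $R/(5m)$. With $c_i=d_i(A\setminus\ell')$ we have
\[
\phi(\xi_i)\le2+\eta R+2c_i .
\]
A point counted by $d_i(A\cap\ell')$ and a point counted by $c_i$ are non-collinear, by (G1). So (G2) gives $\sum_ic_i=O(m^3k^2/R)=o(k^2)$. The points with $c_i>R/10$ have $\phi(\xi_i)\le3c_i$ and contribute $o(k^2)$. Each of the others lies on a line containing at least $R/10$ points of $A$. There are $O(k^2/R^2)$ such lines, hence $O(k^2/R)$ such points, and they also contribute $o(k^2)$.

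Altogether,
\[
L(A)\ge L(A\cap\ell)+\omega k/16-3\omega-o(\omega k)\ge\omega\bigl(k/16-4-o(k)\bigr)\ge1,
\]
and again $q(x)>0$.

\subsubsection{The remaining sets}

We are left with $k\in\{1,2\}$ and with $A=\ell\setminus i$. In the first case every block outside $A$ has $\xi\le-R/20$, and in the second every block other than $i$ does. If one of these blocks differs from its standard value, then by~\eqref{eq:split} resetting all of them strictly decreases $q$. So we may assume that all of them are standard.

If $k=1$ or $A=\ell\setminus i$, then $x$ lies in a fibre. On a fibre $q$ has the form~\eqref{eq:f} with positive weights, so it is positive outside $Z$. Finally let $A=\{i,j\}$ with $i\to j$. If $|u_j|\le1$, then $x$ again lies in a fibre. Otherwise~\eqref{eq:err} gives $q(x)\ge\lambda^j_*+\zeta_{ij}(u_i,u_j)>0$, by Lemma~\ref{lem:stable}$(a)$. This proves Lemma~\ref{lem:pos}.\qed

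\subsection{The ridge graphs of $\cu{n}$ and $\Cu{n}$}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:ball}]
By Lemmas~\ref{lem:stable} and~\ref{lem:pos}, every configuration within $T$ moves of the initial one spans a simplex facet of $\cu{n}$. Let $F$ be the facet of the initial configuration. Distinct configurations give distinct facets. Two of these facets are adjacent if and only if they share all vertices but one, that is, if and only if the configurations differ by one move.

Consider a configuration reached in fewer than $T$ moves. It admits $\binom n2$ moves, one for each of its vertices, and each gives an adjacent facet. Its facet is a simplex with exactly $\binom n2$ ridges, so there are no other neighbours. By induction, the facets within distance $T$ of $F$ are exactly those of the configurations within $T$ moves. These configurations form a ball in the Cartesian product of the adjacency graphs of alcoves, with one factor for each fibre. This proves $(i)$ and $(ii)$.

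Under the covariance map, a switching of a hypermetric inequality becomes a positive multiple of $v(v-1)$, with $v$ affine. Its coefficient at the product of two distinct variables is proportional to the product of their coefficients in $v$. In our quadratic, every product of two coordinates of the same $u_i$ has a positive coefficient. So all coordinates of all $u_i$ would occur in $v$. But for a pair $i,j$ whose fibres were not moved, no monomial of $q$ involves both $u_i$ and $u_j$. This proves $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}]
Take $c=1/C$ and $T=\lfloor n^c\rfloor$. Triangle facets are not simplices for $n\ge5$, so their distance from $F$ is at least $T+1>n^c$. The same holds for their images under any symmetry, which gives the corollary.

After a switching we may assume that $F$ contains the origin. The ridge graph of $\Cu{n}$ is the subgraph of the ridge graph of $\cu{n}$ induced by the facets through the origin. Distances in a subgraph are at least those in the whole graph, so the statement for $\Cu{n}$ follows.
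\end{proof}

\end{document}
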